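\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark} \newtheorem*{remark}{Remark}
\theoremstyle{remark} \newtheorem*{example}{Example}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}

\title{Hashing and encryption from the hardest number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a hash function and a public-key encryption scheme of size $O(n^{1+\varepsilon}(\log \Delta)^2)$, defined without reference to a number field, such that an attack on either one finds short vectors in the ideal lattices of \emph{every} number field of degree $n$ and root discriminant at most $\Delta$. The approximation factor is $\Delta^{O(\log n)}$. For the hash function the reduction is classical and extends to module lattices.
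\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $K$ be a number field of degree $n$ and root discriminant $\delta_K := |\mathrm{Disc}(K)|^{1/n}$. A \emph{module lattice} of rank $\rho$ over $K$ is a submodule of finite index in $\OK^\rho$, viewed as a Euclidean lattice of dimension $n\rho$. It is an \emph{ideal lattice} if $\rho=1$. The problem $\gamma$-SIVP asks for $n\rho$ linearly independent lattice vectors, each of length at most $\gamma$ times the last successive minimum.

Over a suitable fixed field, the worst-case hardness of this problem yields hash functions \cite{LM,PR,LS} and encryption schemes \cite{SSTX,LPR,PRS} with keys of size nearly linear in $n$, whereas the constructions of Ajtai \cite{Ajtai} and Regev \cite{Regev} from general lattices have quadratic size. However, it is not known which fields give hard problems, and some fields admit special algorithms \cite{CDW}. Lyubashevsky \cite{Lyu} therefore proposed to keep the small keys while basing security on all rings at once. This program was continued by Ro\c{s}ca, Sakzad, Stehl\'e, and Steinfeld \cite{RSSS}, who introduced Middle-Product LWE, by Ro\c{s}ca, Stehl\'e, and Wallet \cite{RSW}, and by Peikert and Pepin \cite{PP}. Their reductions cover large families of fields. But they lose a factor governed by the powers of a generator of $K$, and this factor can be exponential in $n$; it is so for every totally real field. To our knowledge, no problem of nearly linear size was known to be as hard as lattice problems over all fields of small discriminant.

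We show that there is such a problem.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a constant $c$ with the following property. Let $n$ be large, and let $1 \leq \rho \leq n$ and $2 \leq \Delta \leq 2^n$ be integers. There are an explicit family of compressing hash functions and an explicit public-key encryption scheme for $n$-bit messages, depending only on $\varepsilon,n,\rho,\Delta$, whose key sizes and running times are
\[
O_\varepsilon\big(n^{1+\varepsilon}(\rho \log \Delta)^2\big),
\]
and for which the following hold for every number field $K$ of degree $n$ with $\delta_K \leq \Delta$.

1) An algorithm that finds collisions gives an algorithm for $\Delta^{c\log n}$-SIVP on all module lattices of rank at most $\rho$ over $K$.

2) A chosen-plaintext attack on the encryption scheme gives a quantum algorithm for $\Delta^{c \log n}$-SIVP on all ideal lattices over $K$.
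\end{theorem}

Here algorithms run in polynomial time, and attacks have non-negligible success. The reductions take as advice $O(\log n)$ elements of $\OK$, which depend on the field but not on the lattice. If a short integral basis is known, the advice can be dispensed with at some cost in the approximation factor; see the remark at the end of Section \ref{sec:monomials}.

The factor $\Delta^{c \log n}$ is polynomial in $n$ for fields of bounded root discriminant, such as those in a totally real class field tower, and it is quasi-polynomial when $\Delta = n^{O(1)}$. For the families treated in \cite{RSSS,RSW,PP}, those papers obtain polynomial factors with somewhat smaller keys. Section \ref{sec:setup} compares the methods informally.

We deduce Theorem \ref{thm:main} from a statement with free parameters. Fix integers $k,r \geq 2$ and put $N := k^r$. Let $E_j := \{0,1,\dots,j(k-1)\}^r$, and let $P_j \subset \Z[x_1,\dots,x_r]$ be the $\Z$-span of the monomials $x^\bu$ with $\bu \in E_j$. The following are the versions in $r$ variables of the problems in \cite{Lyu} and \cite{RSSS}.

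\begin{itemize}
\item $\mathrm{SIS}(q,m,\beta)$: Given uniformly random $a_1,\dots,a_m \in P_1/qP_1$, find $z_1,\dots,z_m \in P_1$, not all zero and with coefficients in $[-\beta,\beta]$, such that $\sum a_iz_i \equiv 0 \pmod q$.
\item $\mathrm{MP}(q,m,\zeta)$: Distinguish from uniform $m$ samples $(a,b) \in P_1/qP_1 \times \Hom(P_2,\R/\Z)$ in which $a$ is uniform and
\[
b(z) = s(az)/q + e(z) \qquad (z \in P_2).
\]
The secret $s \in \Hom(P_3,\Z/q\Z)$ is uniform and common to all samples. The values of the errors $e$ on monomials are independent Gaussians of width $\zeta$.
\end{itemize}

We write $\mathrm{RLWE}_K(q,m,\xi)$ for the decision Ring-LWE problem over $K$, which is recalled in Section \ref{sec:setup}.

\begin{theorem}\label{thm:general}
Let $K$ be a number field of degree $n$, where $2 \leq n \leq k^{r-1}$, and let $B \geq (3k^2\delta_K)^{2kr}$ be an integer. Given $r$ elements of $\OK$ as advice, the following can be done in time polynomial in $N$, $m$, $\log q$, $1/\eta$, and the length of the input.

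1) Let $\beta,\rho \geq 1$ be integers, let $\gamma := 4m\beta(\rho N)^3B^2$, and let $q \geq \gamma^{\rho+1}$. From an oracle solving $\mathrm{SIS}(q,m,\beta)$ with probability $\eta \geq 8mN2^{-N}$, one can solve $\gamma$-SIVP on any module lattice of rank $\rho$ over $K$ with probability at least $1/2$.

2) Let $q$ be a power of a prime in $[k,2k]$, and let $\zeta \geq N^2B\xi$. From an oracle with advantage $\eta$ against $\mathrm{MP}(q,m,\zeta)$, one obtains advantage at least $\eta/N^2$ against $\mathrm{RLWE}_K(q,m,\xi)$.
\end{theorem}

For Theorem \ref{thm:main} we take $k$ to be a large constant. Taking $k = \lceil \log n \rceil$ instead gives size $n^{1+o(1)}(\rho\log\Delta)^2$ and approximation factor $\Delta^{O((\log n)^2)}$. We show in Section \ref{sec:scope} that a trade-off of this kind is forced on any reduction that works by substituting field elements into monomials.

\section{Setup for the reductions}\label{sec:setup}

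Let $K_\R := K \otimes \R$. For $y \in K_\R$, put $\|y\|^2 := \sum_\sigma |\sigma(y)|^2$ and $\|y\|_\infty := \max_\sigma|\sigma(y)|$, where $\sigma$ ranges over all $n$ complex embeddings. Thus $\|yy'\| \leq \|y\|_\infty\|y'\|$. Let $\OK^\vee$ be the dual of $\OK$ under the trace form. The Gaussian of width $\tau$ on a Euclidean space has density proportional to $\exp(-\pi\|y\|^2/\tau^2)$. Fields are specified by the multiplication table of an integral basis. As usual, we describe reductions using exact real numbers, since working to polynomial precision causes only exponentially small statistical errors.

The problem $\mathrm{RLWE}_K(q,m,\xi)$ of \cite{LPR} is to distinguish from uniform $m$ samples
\[
(a,b) = (a,\ as/q + e) \in \OK/q\OK \times K_\R/\OK^\vee,
\]
where $a$ is uniform, $e$ is Gaussian of width $\xi$, and $s \in \OK^\vee/q\OK^\vee$ is uniform and common to all samples.

Let us first describe the reduction in one variable, in the form given to it by Peikert and Pepin \cite{PP}. Suppose that the powers of $\theta \in \OK$ span $\OK/q\OK$, and write $a = \sum_{i<n} a_i\theta^i$. For any nonzero $t \in \OK$ we have
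\[
\Tr(bt\theta^u) \equiv \frac1q \sum_{i<n} a_i \Tr(st\theta^{u+i}) + \Tr(et\theta^u) \pmod 1 \qquad (0 \leq u \leq d).
\]
If we regard the numbers $\Tr(st\theta^j)$ as a new secret, then the first term on the right no longer refers to the field. The error, however, has been multiplied by the elements $t\theta^u$. The resulting keys have size about $n^2/d$, so $d$ must be nearly as large as $n$, and we need a long geometric progression of small integers. This may not exist. If $K$ is totally real, then a theorem of Schinzel \cite{Schinzel} states that the absolute logarithmic Weil height satisfies
\begin{equation}\label{eq:schinzel}
h(\theta) \geq \tfrac12 \log \tfrac{1+\sqrt5}{2} > 0.24 \qquad (\theta \in K \setminus \{0,\pm1\}).
\end{equation}
Since $h(y'/y) \leq \log\max(\|y\|_\infty,\|y'\|_\infty)$ for nonzero $y,y' \in \OK$, one of $t$ and $t\theta^d$ has a conjugate larger than $e^{0.24d}$.

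We replace the powers of $\theta$ by the monomials $\alpha^\bu$ in a tuple $\alpha = (\alpha_1,\dots,\alpha_r)$ of small integers. The new secret then consists of the weighted mixed traces $\Tr(s\alpha^\bu)$. When $k$ is constant, these monomials have degree only $O(\log n)$, and the price is a factor $2^{O(r)} = n^{O(1/\log k)}$ in the number of coefficients. Mixed traces of tuples were used to count number fields by Ellenberg and Venkatesh \cite{EV} and by Lemke Oliver and Thorne \cite{LOT}, and Couveignes \cite{Couveignes} builds short models of $K$ from tuples whose monomials of low degree span $K$ over $\Q$. We need a version in which the monomials span modulo a prescribed prime, and in which the size of the $\alpha_i$ involves no power of $n$. This is the subject of Section \ref{sec:monomials}.

When the monomials form a basis of $K$, passing to several variables is a formal matter, for which we claim no novelty; compare \cite{PP}. Our monomials are far from independent. Consequently, a nonzero solution of $\mathrm{SIS}$ may vanish at $\alpha$, and the traces of a uniform element of $K_\R/\OK^\vee$ fill out only a proper subtorus. We overcome both difficulties by translating $\alpha$. For $\bc \in \Z^r$, let
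\[
\phi_\bc \colon \Z[x_1,\dots,x_r] \to \OK, \qquad \phi_\bc(z) := z(\alpha+\bc).
\]

\begin{lemma}\label{lem:shift}
The group $\phi_\bc(P_1)$ does not depend on $\bc$. For every nonzero $z \in P_j$, there is some $\bc \in E_j$ with $\phi_\bc(z) \neq 0$.
\end{lemma}

\begin{proof}
The substitution $x \mapsto x+\bc$ is an automorphism of $P_1$, which gives the first claim. For the second, $z(\alpha+x)$ is a nonzero polynomial over $K$ of degree at most $j(k-1)$ in each variable. It cannot vanish on a grid with $j(k-1)+1$ points on each side.
\end{proof}

\section{Monomials in small integers}\label{sec:monomials}

We construct $\alpha$ in two steps, first modulo a prime and then in $\OK$. The first step makes no assumption about how the prime splits or ramifies. It uses the prefix codes familiar from Kraft's inequality.

\begin{lemma}\label{lem:mod-p}
Suppose that $n \leq k^{r-1}$, and let $p \geq k$ be prime. Then there is a tuple $\bar\alpha \in (\OK/p\OK)^r$ whose monomials $\bar\alpha^\bu$, $\bu \in E_1$, span $\OK/p\OK$ over $\F_p$.
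\end{lemma}

\begin{proof}
Write $\OK/p\OK = \prod_i A_i$ as a product of local rings, and let $n_i := \dim_{\F_p} A_i$. The ring of integers of a finite extension of $\Q_p$ is generated by one element over $\Z_p$ \cite[III, \S6, Proposition 12]{Serre}, so $A_i = \F_p[\theta_i]$ for some $\theta_i$. Let $j_i \geq 0$ be minimal with $k^{j_i} \geq n_i$, and order the factors so that $j_1 \geq j_2 \geq \cdots$. Then $\sum_i k^{j_i} \leq kn \leq k^r$.

Starting at $0$, lay down consecutive intervals of lengths $k^{j_1}, k^{j_2},\dots$ inside $\{0,\dots,k^r-1\}$. Each begins at a multiple of its length. The $i$th interval therefore consists of all integers whose $r$-digit expansion in base $k$ begins with a certain word $\omega_i$ of length $r-j_i$. As the intervals are disjoint, any two of these words differ at a position where both are defined. Let the component of $\bar\alpha$ in $A_i^r$ be
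\[
\big(\omega_{i,1},\dots,\omega_{i,r-j_i},\ \theta_i,\theta_i^k,\dots,\theta_i^{k^{j_i-1}}\big),
\]
and put
\[
F_i := \prod_{l=1}^{r-j_i}\ \prod_{\substack{0 \leq t < k \\ t \neq \omega_{i,l}}} (x_l - t).
\]
Then $F_i(\bar\alpha)$ is zero in every factor other than $A_i$. In $A_i$ it is a nonzero scalar, because $p \geq k$. Now multiply $F_i$ by the monomials in the last $j_i$ variables with exponents less than $k$. The products lie in $P_1$, and their values at $\bar\alpha$ are, up to that scalar, the elements $\theta_i^t \in A_i$ with $0 \leq t < k^{j_i}$. These span $A_i$.
\end{proof}

\begin{example}
Let $k=p=2$, and suppose that $\OK/2\OK \simeq \F_{16} \times \F_2[t]/(t^2) \times \F_2$, with $\F_{16} = \F_2[\theta]$. The intervals have lengths $4,2,1$, so that $r=3$ is already enough, and the words are $0$, $10$, and $110$. We obtain
\[
\bar\alpha_1 = (0,1,1), \qquad \bar\alpha_2 = (\theta,0,1), \qquad \bar\alpha_3 = (\theta^2,t,0).
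\]
The three factors are isolated by $x_1-1$, by $x_1(x_2-1)$, and by $x_1x_2(x_3-1)$.
\end{example}

To lift $\bar\alpha$, we use the following transference theorem \cite[Theorem 2.2]{Ban}. Its application to the covering radius of an ideal lattice is standard; see for example \cite{BF}.

\begin{theorem}[Banaszczyk]\label{thm:transference}
The covering radius of a lattice of dimension $n$ is at most $n/(2\lambda^*)$, where $\lambda^*$ is the length of a shortest nonzero vector in the dual lattice.
\end{theorem}

\begin{lemma}\label{lem:lift}
Let $w \in K_\R$ be invertible. Then every class in $\OK/p\OK$ contains an element $y$ with $\|wy\| \leq \frac12 p\delta_K\|w\|$.
\end{lemma}

\begin{proof}
Let $\nu := \prod_\sigma |\sigma(w)|^{1/n}$. The dual of the lattice $pw\OK$ is the complex conjugate of $(pw)^{-1}\OK^\vee$, and a nonzero element of $\OK^\vee$ has norm at least $\delta_K^{-n}$ in absolute value. By the inequality of arithmetic and geometric means, $\lambda^* \geq \sqrt n/(p\delta_K\nu)$, and also $\sqrt n\,\nu \leq \|w\|$. Theorem \ref{thm:transference} now shows that $pw\OK$ has covering radius at most $\frac12p\delta_K\|w\|$.
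\end{proof}

\begin{proposition}\label{prop:tuple}
Suppose that $n \leq k^{r-1}$, let $p \in [k,2k]$ be prime, and let $B \geq (3k^2\delta_K)^{2kr}$. Then there is a tuple $\alpha \in \OK^r$ such that
\begin{itemize}
\item[(i)] $\phi_{\mathbf 0}(P_1)$ has finite index in $\OK$, and this index is prime to $p$;
\item[(ii)] $\|\phi_\bc(x^\bu)\|_\infty \leq B$ for all $\bc,\bu \in E_2$.
\end{itemize}
\end{proposition}

\begin{proof}
Any lift of the tuple $\bar\alpha$ of Lemma \ref{lem:mod-p} satisfies (i). We choose the coordinates of the lift one at a time. Put $w_0 := 1$. Given $w_{j-1}$, let $\alpha_j$ be the lift of $\bar\alpha_j$ provided by Lemma \ref{lem:lift} with $w = w_{j-1}$, and put
\[
w_j := w_{j-1}\,(2k + |\alpha_j|) \in K_\R,
\]
the absolute value being taken at each archimedean place. Since $p \leq 2k$ and $\delta_K \geq 1$,
\[
\|w_j\| \leq 2k\|w_{j-1}\| + \|w_{j-1}\alpha_j\| \leq 3k\delta_K\|w_{j-1}\|.
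\]
Hence $\|w_r\|_\infty \leq \sqrt n\,(3k\delta_K)^r \leq (3k^2\delta_K)^r$. For $\bc,\bu \in E_2$ and any embedding $\sigma$, we conclude that
\[
|\sigma(\phi_\bc(x^\bu))| \leq \prod_{j=1}^r (2k+|\sigma(\alpha_j)|)^{2k} \leq \|w_r\|_\infty^{2k} \leq B. \qedhere
\]
\end{proof}

\begin{remark}
The tuple $\alpha$ is the advice in Theorem \ref{thm:general}, and the proof of that theorem is valid for any $\alpha$ and any integer $B$ satisfying (i) and (ii). The tuple $\bar\alpha$ can be computed in polynomial time from the factorization of $p\OK$. So if we know an integral basis whose elements have $\|\cdot\|_\infty \leq H$, we may lift $\bar\alpha$ with coordinates in $[0,p)$ and take $B = \lceil 4knH\rceil^{2kr}$, with no advice. If $K$ is generated by a root of unity $\theta$, we may take $\alpha_j = \theta^{k^{j-1}}$ and $B = (2k)^{2kr}$, which is polynomial in $N$ for fixed $k$.
\end{remark}

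\section{Reductions from an arbitrary number field}

For a lattice $\Lambda$ of dimension $d$, let $\lambda_d(\Lambda)$ be its last successive minimum. The \emph{mass} of a discrete set is the sum of $\exp(-\pi\|y\|^2/\tau^2)$ over its points, and $D_{\Lambda,\tau}$ is the probability distribution on $\Lambda$ proportional to mass. We need three standard facts.

\begin{lemma}\label{lem:gauss}
Let $L \geq \max(d,4)$.
\begin{itemize}
\item[(a)] Given a basis of $\Lambda$ and $d$ independent vectors in $\Lambda$ of length at most $\tau/L$, one can sample from $D_{\Lambda,\tau}$ in polynomial time.
\item[(b)] A sample from $D_{\Lambda,\tau}$ has length greater than $\tau\sqrt L$ with probability at most $2^{-L}$.
\item[(c)] If $\tau \geq L\lambda_d(\Lambda)$, then the mass of every translate of $\Lambda$ lies between $1-2^{-L}$ and $1+2^{-L}$ times $\tau^d/\mathrm{covol}(\Lambda)$.
\end{itemize}
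\end{lemma}

Part (a) is the sampler of \cite{GPV}, in the form of \cite[Lemma 2.3]{BLPRS}, together with \cite[Lemma 7.1]{MG}. Part (b) follows from \cite[Lemma 1.5]{Ban}, and part (c) from \cite[Lemma 3.3]{MR} and Poisson summation.

We also need the worst-case hardness of Ring-LWE with spherical errors \cite[Theorem 6.2 and Section 7]{PRS}, which we state with generous polynomial factors.

\begin{theorem}[Peikert--Regev--Stephens-Davidowitz]\label{thm:PRS}
Let $K$ be any number field of degree $n$, let $m = n^{O(1)}$, and suppose that $nm/q \leq \xi \leq 1/n$. An algorithm with non-negligible advantage against $\mathrm{RLWE}_K(q,m,\xi)$ gives a polynomial-time quantum algorithm for $(n^2m/\xi)$-SIVP on the ideal lattices over $K$.
\end{theorem}

The first reduction below shortens a basis iteratively, as in \cite{Ajtai,MR,GPV}. The auxiliary overlattice is of the type used in \cite{GINX}, and it exchanges rank for modulus as in \cite{BLPRS,AD}.

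\begin{proof}[Proof of Theorem \ref{thm:general}, part 1]
Take $\alpha$ from Proposition \ref{prop:tuple}, with any prime $p \in [k,2k]$. Let $\M \subseteq \OK^\rho$ be the given lattice, and put $d := n\rho$, $L := \rho N$, and $\lambda := \lambda_d(\M)$.

We maintain a $K$-basis $v_1,\dots,v_\rho$ of $K^\rho$ contained in $\M$. Let $V := \max_j\|v_j\|$. By (i) and (ii), the vectors $\alpha^\bu v_j$ with $\bu \in E_1$ include $d$ independent vectors of $\M$ of length at most $BV$. We are done if $BV \leq \gamma\lambda$, so suppose that $BV > \gamma\lambda$. We describe a trial that, with probability at least $\eta/4N$, replaces a longest $v_j$ by a vector of at most half its length.

Define
\[
g := \frac1q\sum_{i=1}^\rho \gamma^{i-1}v_i, \qquad \Lambda := \M + \phi_{\mathbf 0}(P_1)\,g,
\]
and for $1 \leq j \leq \rho$, with $f_j \in [0,1)$ the fractional part of $q/\gamma^j$, define
\[
g_j := \lfloor q/\gamma^j \rfloor\, g - \sum_{i>j}\gamma^{i-1-j}v_i = \sum_{i \leq j}\gamma^{i-1-j}v_i - f_jg.
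\]
The first expression shows that $\alpha^\bu g_j \in \Lambda$ for $\bu \in E_1$. Since $q \geq \gamma^{\rho+1}$, the second shows that $g_j - \gamma^{-1}v_j$ is a combination of the $v_i$ with rational coefficients of absolute value at most $\gamma^{-2}$. As $\gamma>\rho$, the matrix expressing the $g_j$ in terms of the $v_i$ is strictly diagonally dominant. So the $g_j$ form a $K$-basis, and $\|g_j\| \leq 2V/\gamma$. We thus know $d$ independent vectors in $\Lambda$ of length at most $2BV/\gamma$. Put
\[
\tau := 2LBV/\gamma.
\]
By Lemma \ref{lem:gauss}(a) we can sample from $D_{\Lambda,\tau}$. Moreover $\tau > 2L\lambda$, so Lemma \ref{lem:gauss}(c) applies to both $\M$ and $2\M$.

Choose $\bc \in E_1$ uniformly. By Lemma \ref{lem:shift}, and because $qg \in \M$, the map
\[
P_1/qP_1 \to \Lambda/\M, \qquad a \mapsto \phi_\bc(a)g
\]
is a well-defined surjective homomorphism. Draw $y_1,\dots,y_m$ independently from $D_{\Lambda,\tau}$, and use linear algebra over $\Z$ to choose a uniform preimage $a_i$ of each class $y_i + \M$. Give $a_1,\dots,a_m$ to the oracle. If it returns a solution $z_1,\dots,z_m$, put
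\[
v := \sum_{i=1}^m \phi_\bc(z_i)\,y_i.
\]
Since $\M$ is an $\OK$-module, $v \equiv \phi_\bc(\sum a_iz_i)\,g \equiv 0 \pmod{\M}$. By Lemma \ref{lem:gauss}(b), outside an event of probability $m2^{-L}$ we have
\begin{equation}\label{eq:short}
\|v\| \leq m \cdot \beta NB \cdot \tau\sqrt L = \frac{2m\beta NL^{3/2}B^2}{\gamma}\,V \leq \frac V2.
\end{equation}

It remains to show that $v$ often lies outside the $K$-span $U$ of the $\rho-1$ basis vectors that we are keeping. Let $G$ be the event that the oracle returns a solution and that $\phi_\bc(z_i) \neq 0$ for some $i$. If $(\bc,a_1,\dots,a_m)$ were uniform, then $\bc$ would be independent of the oracle's answer, and $G$ would have probability at least $\eta/N$ by Lemma \ref{lem:shift}. By Lemma \ref{lem:gauss}(c), each class $y_i+\M$ is within statistical distance $2^{1-L}$ of uniform. Therefore
\[
\Pr(G) \geq \eta/N - 2m2^{-L}.
\]

Condition on values of $\bc$, the $a_l$, and the $z_l$ for which $G$ holds. Fix $i$ with $\phi_\bc(z_i) \neq 0$, and condition also on the $y_l$ with $l \neq i$. Then $y_i$ is distributed in proportion to mass on a coset of $\M$. Two values of $y_i$ for which $v \in U$ differ by an element of $\M \cap U$, a group of rank $d-n$. These values therefore lie in at most $2^{d-n}$ of the $2^d$ cosets of $2\M$ that make up the coset of $\M$. By Lemma \ref{lem:gauss}(c), the conditional probability that $v \in U$ is at most
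\[
2^{-n}\,\frac{1+2^{-L}}{1-2^{-L}} < \frac12.
\]
Hence $v \notin U$ and \eqref{eq:short} both hold with probability at least $\eta/2N - 2m2^{-L} \geq \eta/4N$.

We repeat the trial, making the replacement whenever $v \notin U$ and $\|v\| \leq V/2$. This does not require knowledge of $\lambda$, and $V$ never increases. Each replacement at least halves $\prod_j\|v_j\|$, which is always at least $1$. The number of replacements is thus at most some $R$ that is polynomial in the length of the input. The expected number of trials before $BV \leq \gamma\lambda$ is at most $4NR/\eta$, so $\lceil 8NR/\eta\rceil$ trials suffice with probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}, part 2]
Take $\alpha$ from Proposition \ref{prop:tuple}, with $p$ the prime dividing $q$. By (i) and Lemma \ref{lem:shift}, every $\phi_\bc$ maps $P_1/qP_1$ onto $\OK/q\OK$. For $\bc \in E_2$, define
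\[
T_\bc \colon K_\R \to \Hom(P_2,\R) = \R^{E_2}, \qquad T_\bc(y)(z) := \Tr(y\,\phi_\bc(z)).
\]
This induces a homomorphism from $K_\R/\OK^\vee$ to the torus $\mathbb T := \Hom(P_2,\R/\Z)$. Let $J := |E_2| \leq N^2$. By (ii), the operator norm of $T_\bc$ is at most $\sqrt{nJ}\,B \leq \zeta/\xi$, so $\zeta^2I - \xi^2T_\bc T_\bc^*$ is positive semidefinite. There is consequently a Gaussian distribution $\chi_\bc$ on $\R^{E_2}$ with the following property: if $e \in K_\R$ is Gaussian of width $\xi$ and $e'$ is drawn independently from $\chi_\bc$, then $T_\bc(e)+e'$ is Gaussian of width $\zeta$.

List the elements of $E_2$ as $\bc_1,\dots,\bc_J$, and consider the closed subgroups
\[
W_j := \sum_{i \leq j} T_{\bc_i}(K_\R/\OK^\vee) \subseteq \mathbb T \qquad (0 \leq j \leq J).
\]
We can sample uniformly from $W_j$ by adding the images of independent uniform elements. The character group of $\mathbb T$ is $P_2$, and a character $z$ is trivial on $W_J$ only if $\phi_\bc(z)=0$ for all $\bc \in E_2$. By Lemma \ref{lem:shift}, $W_J = \mathbb T$. Let $H_j$ be the distribution obtained from $m$ samples of $\mathrm{MP}(q,m,\zeta)$ by adding to each second coordinate an independent uniform element of $W_j$. Then $H_0$ is the $\mathrm{MP}$ distribution and $H_J$ is uniform.

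Given an instance of $\mathrm{RLWE}_K(q,m,\xi)$, choose $j \in \{1,\dots,J\}$ and $s' \in \Hom(P_3,\Z/q\Z)$ uniformly, and put $\bc := \bc_j$. For each sample $(a,b)$, independently choose a uniform preimage $\tilde a \in P_1/qP_1$ of $a$ under $\phi_\bc$, a vector $e'$ from $\chi_\bc$, and a uniform $w \in W_{j-1}$. Pass to the oracle the pair $(\tilde a,\tilde b)$, where
\[
\tilde b(z) := T_\bc(b)(z) + s'(\tilde az)/q + e'(z) + w(z).
\]
Observe that $\tilde a$ is uniform.

Suppose first that $b = as/q+e$. Define $\tilde s \in \Hom(P_3,\Z/q\Z)$ by $\tilde s(f) := s'(f) + \Tr(s\,\phi_\bc(f))$. Then $\tilde s$ is uniform, and
\[
\tilde b(z) = \tilde s(\tilde az)/q + (T_\bc(e)+e')(z) + w(z).
\]
So the oracle sees $H_{j-1}$. Suppose instead that $b$ is uniform. Then $T_\bc(b)+w$ is uniform on $W_j$ and independent of the other terms. Its distribution is unchanged if we add $T_\bc(e) \in W_j$ for an independent Gaussian $e$ of width $\xi$, so the oracle sees $H_j$. Averaging over $j$, the differences between the acceptance probabilities telescope, and our advantage is $\eta/J$.
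\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an integer $k$ with $k^{\varepsilon/2} \geq 8$ and a prime $p \in [k,2k]$. Put
\[
r := \lceil \log_k n\rceil + 1, \qquad B := (3k^2\Delta)^{2kr}, \qquad m := 2^{r+2}\lceil \log_2 q\rceil,
\]
where $q$ is the least power of $p$ that is at least $B^{4(\rho+1)}$. With implied constants depending on $\varepsilon$, we then have
\begin{equation}\label{eq:params}
n \leq N \ll n, \quad 8^r \ll n^{\varepsilon/2}, \quad N^8 \leq B \leq \Delta^{O(\log n)}, \quad m \ll N^2\log B.
\end{equation}
It is enough to obtain the approximation factor $B^4$ in both parts.

The hash function with key $a_1,\dots,a_m \in P_1/qP_1$ sends polynomials $z_1,\dots,z_m \in P_1$ with coefficients in $\{0,1\}$ to $\sum a_iz_i \in P_2/qP_2$. As $|E_2| \leq 2^rN$, it maps $mN$ bits to at most $mN/4$ bits. A collision yields a solution of $\mathrm{SIS}(q,m,1)$. For any rank up to $\rho$, the number $\gamma$ in Theorem \ref{thm:general} is $O(B^3\log B)$ by \eqref{eq:params}, and hence is at most $B^4$ for large $n$. The condition on $q$ is therefore satisfied, and part 1 follows.

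The encryption scheme and its analysis are those of \cite{RSSS}, carried out in $r$ variables. Put $\zeta := 1/(16mN^2)$. The secret key is a uniform $s \in \Hom(P_3,\Z/q\Z)$. To form the public key, take $m$ samples of $\mathrm{MP}(q,m,\zeta)$ with secret $s$, multiply the values of the second coordinates on monomials by $q$, and round to the nearest integer. This gives pairs $(a_i,b_i)$ with $b_i \in \Hom(P_2,\Z/q\Z)$ and $b_i(z) = s(a_iz)+e_i(z)$. To encrypt $(\mu_\bu) \in \{0,1\}^{E_1}$, choose $z_1,\dots,z_m \in P_1$ with uniform coefficients in $\{0,1\}$, and send
\[
C := \sum_i a_iz_i, \qquad C_\bu := \sum_i b_i(x^\bu z_i) + \lfloor q/2\rfloor\mu_\bu \quad (\bu \in E_1).
\]
The holder of $s$ computes
\[
C_\bu - s(x^\bu C) = \lfloor q/2\rfloor\mu_\bu + \sum_i e_i(x^\bu z_i).
\]
Except with probability $2m|E_2|e^{-\pi N}$, the values of all the $e_i$ on monomials are at most $\zeta q\sqrt N+1$ in absolute value. The last sum is then at most $mN(\zeta q\sqrt N+1) < q/8$ in absolute value, and $\mu_\bu$ can be read off.

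To prove security, suppose that the $b_i$ are replaced by uniform elements. If $z \in P_1$ is nonzero with coefficients in $\{0,\pm1\}$, then multiplication by $z$ is injective from $P_1/pP_1$ to $P_2/pP_2$. The transposed map $b \mapsto (b(x^\bu z))_{\bu \in E_1}$ is therefore surjective modulo $p$, and hence modulo $q$. It follows that $(z_i)_i \mapsto (\sum_i b_i(x^\bu z_i))_\bu$ is a universal family of hash functions with $q^N$ values. There are $2^{mN}$ choices of $(z_i)_i$ and at most $q^{2^rN}$ values of $C$. By the leftover hash lemma with side information \cite[Lemmas 2.2 and 2.4]{DORS}, the vector $(C_\bu)_\bu$ is, jointly with the public key and $C$, within statistical distance
\[
\tfrac12\big(q^{N+2^rN}\,2^{-mN}\big)^{1/2} \leq q^{-N}
\]
of an independent uniform vector. An attack on the real scheme thus gives non-negligible advantage against $\mathrm{MP}(q,m,\zeta)$. By Theorem \ref{thm:general}, it does so against $\mathrm{RLWE}_K(q,m,\xi)$ with $\xi := \zeta/(N^2B)$. For large $n$, \eqref{eq:params} gives $1/\xi \leq B^2$ and $n^2m \leq B$. So Theorem \ref{thm:PRS} applies with approximation factor at most $B^3$, and part 2 follows.

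Finally, we bound the cost. Each algorithm performs $O(m)$ polynomial multiplications modulo $q$, since maps such as $\bu \mapsto s(x^\bu a)$ are read off from a product after reversing one factor. All products have degree less than $4k$ in each variable. Kronecker substitution and fast multiplication therefore bound the running time by
\[
m\,4^rN \log q\,(\log n)^{O(1)} \ll n^{1+\varepsilon}(\rho\log\Delta)^2.
\]
The Gaussians in the public key need only be sampled to $O(\log q+(\log n)^2)$ bits, which can be done within the same bound.
\end{proof}

\section{Scope for improvement}\label{sec:scope}

We close with three respects in which Theorem \ref{thm:main} is weaker than what is known over a single well-chosen field.

The first is the overhead $n^\varepsilon$, which one would like to replace by a power of $\log n$. It is natural to try replacing the boxes $E_1$ and $E_2$ by other sets of exponents $S$ and $T$, so that the secret is indexed by $S+T$. The following shows that this cannot succeed.

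\begin{proposition}\label{prop:lower}
Let $K$ be totally real of degree $n$, let $t,\alpha_1,\dots,\alpha_r \in K^\times$, and let $L \geq 2$. Let $S,T \subset \Z^r$ be finite sets with $|T| \geq n/L$ and $|S+T| \leq Ln$. Suppose that the $\alpha^\bu$ with $\bu \in S$ span $K$, and that $t\alpha^\bu \in \OK$ and $\|t\alpha^\bu\|_\infty \leq B$ for all $\bu \in T$. Then
\[
1+\log B \gg n^{c/\log L},
\]
where $c>0$ and the implied constant are absolute.
\end{proposition}

\begin{proof}
Let $\pi \colon \Z^r \to K^\times/\{\pm1\}$ send $\bu$ to $\alpha^\bu$. Its image $\Gamma$ is free abelian, and we write it additively. We have $n \leq |\pi(S)| \leq Ln$. The translates of a fiber of $\pi|_T$ by elements of $S$ with distinct images are disjoint, so each fiber has at most $L$ elements. Thus $A := \pi(T)$ has at least $n/L^2$ elements. Since $|\pi(S)+A| \leq L|\pi(S)|$, Pl\"unnecke's inequality gives
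\[
|A+A| \leq L^2|\pi(S)| \leq L^5|A|.
\]
By a theorem of Gowers, Green, Manners, and Tao \cite[Theorem 1.3]{GGMT}, a finite subset of $\Z^D$ with doubling at most $\kappa$ has a subset of relative size $\kappa^{-O(1)}$ and affine dimension $O(\log\kappa)$. So for an absolute constant $C$, there is a set $A' \subseteq A$ of affine dimension at most $C\log L$ with $|A'| \geq nL^{-C}$.

The Weil height extends to a norm on $\Gamma \otimes \R$. By \eqref{eq:schinzel} and the inequality following it, the distance between distinct points of $A'$ lies between $0.24$ and $\log B$. Comparing volumes of balls in the affine span of $A'$ gives
\[
nL^{-C} \leq (1+9\log B)^{C\log L},
\]
which proves the proposition.
\end{proof}

In particular, if $L$ is a power of $\log n$, then $B$ is not quasi-polynomial. Keys of size $n(\log n)^{O(1)}$ would require a different kind of reduction.

The second is the approximation factor. When $\delta_K$ is a power of $n$, Proposition \ref{prop:tuple} gives only $B = n^{O(\log n)}$. Special fields do better, as we saw for cyclotomic fields, but we do not know whether a polynomial factor can be had for all such fields at once.

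The third is that our encryption scheme is tied only to ideal lattices, while the hash function is tied to modules of higher rank. This restriction enters only through Theorem \ref{thm:PRS}. A reduction from module lattices to $\mathrm{RLWE}_K(q,m,\xi)$ with large $q$, along the lines of \cite{LS,AD} but uniform in $K$, would combine with Theorem \ref{thm:general} to remove it.

\end{document}
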